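\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{{\sc Lemma}}[section]
\newtheorem{corollary}[lemma]{{\sc Corollary}}
\newtheorem{proposition}[lemma]{{\sc Proposition}}
\newtheorem{theorem}[lemma]{{\sc Theorem}}
\numberwithin{equation}{section}

\def\BA{\mathbb{A}}\def\BC{\mathbb{C}}\def\BF{\mathbb{F}}\def\BZ{\mathbb{Z}}
\def\CA{\mathcal{A}}\def\CE{\mathcal{E}}\def\CH{\mathcal{H}}\def\CK{\mathcal{K}}
\def\CL{\mathcal{L}}\def\CO{\mathcal{O}}\def\CU{\mathcal{U}}
\def\Gc{\mathfrak{c}}\def\Gg{\mathfrak{g}}\def\Gp{\mathfrak{p}}
\def\ol{\overline}\def\wh{\widehat}
\DeclareMathOperator{\ad}{ad}\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\gr}{gr}\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}
\title[Recovering modules from roots of unity]
{Recovering modules over quantized enveloping algebras from roots of unity}
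\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We ask how far a module over a quantized enveloping algebra with generic parameter is determined by the irreducible modules occurring in its specializations at roots of unity. For modules of multiplicity one along a Lagrangian subvariety, we show that the only ambiguity, over the formal neighborhood of a root of unity, is a character of finite order. Under a condition at infinity the same holds over the field of rational functions in $q$. This is a quantum analogue of uniqueness statements conjectured by Kontsevich and Dodd for holonomic $D$-modules. It holds in every Lie type, with no restriction on the first cohomology of the Lagrangian.
\end{abstract}
\maketitle

\section{Introduction}
\subsection{}
Let $\Gg$ be a complex simple Lie algebra. At a root of unity its De Concini-Kac quantized enveloping algebra is finite over its center, and the irreducible modules resemble the non-restricted modules of a Lie algebra in positive characteristic. Tanisaki \cite{T1}, \cite{T2} carried the localization theory of \cite{BMR} over to this setting. Under suitable conditions he deduced Lusztig's description of the irreducible modules at roots of unity of prime power order. His argument moves information from $q=1$ to a root of unity of $p$-power order, using the congruence between the two at $p$.

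This paper concerns the passage in the opposite direction. A module with generic $q$ gives a family of non-restricted irreducible modules at each root of unity. Do these families determine the module, in the way that Frobenius elements determine a Galois representation?

\subsection{}
The corresponding problem for holonomic $D$-modules goes back to Kontsevich \cite{Ko}. The reduction of such a module modulo a large prime has a support, which is Lagrangian by Bitoun \cite{Bi}; see \cite{E} also for $q$-difference modules. Kontsevich conjectured that a smooth Lagrangian $L$ with $H_1(L,\BZ)=0$ is the support, with multiplicity one and for almost all primes, of exactly one module. Dodd \cite{Do} conjectured that for any smooth $L$ two such modules differ by a character of $\pi_1(L)$ of finite order. He proved this, with a criterion for existence, when $H^1_{\rm dR}(L)=0$. For $q$-difference equations, Di Vizio \cite{DV} and Di Vizio-Hardouin \cite{DH} showed that the trivial equations are characterized by their specializations.

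We prove a quantum analogue of Dodd's uniqueness conjecture. We make no assumption on $H^1_{\rm dR}(L)$, and the supports are allowed to vary with the root of unity.

\subsection{}\label{ss:setup}
Let $k\subset\BC$ be a number field, and set $\BA=k[q^{\pm1}]$, $\BF=k(q)$. Let $U$ be the De Concini-Procesi $\BA$-form of the quantized enveloping algebra $U_\BF$. A \emph{lattice} is a finitely generated $U$-module $M$ without $\BA$-torsion. We write $M_\BF=\BF\otimes_\BA M$, and $M_\xi$ for the specialization over $\BC$ at $q=\xi$. Every finitely generated $U_\BF$-module comes from a lattice, and two choices give the same $M_\xi$ for almost all $\xi$.

Fix a root of unity $\zeta\in k$ of odd order $\ell\geqq1$, prime to $3$ in type $G_2$. The choice $\zeta=1$ is allowed. Set $\zeta_p=\exp(2\pi\sqrt{-1}/p)$. We call two lattices $M$, $N$ \emph{isospectral} if, for almost all primes $p$, the modules $M_{\zeta\zeta_p}$ and $N_{\zeta\zeta_p}$ have the same irreducible subquotients.

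Set $h=q-\zeta$ and $\ol M=M/hM$. The Frobenius center $Z$ of $\ol U$ is a Poisson algebra. Let $L\subset\Spec Z$ be a geometrically irreducible closed subvariety, with ideal $I$, generic point $\eta$ and function field $\CK$. If $\{I,I\}\subset I$, each $z\in I$ gives a vector field $\partial_z=\{z,\cdot\}$ on $L$. Let $L^\circ$ be the set of smooth points of $L$ at which these fields span the tangent space. We call $L$ \emph{Lagrangian} if $\{I,I\}\subset I$ and $L^\circ\ne\emptyset$.

A lattice $M$ has \emph{multiplicity one along $L$} if the localization $\ol M_\eta$ is killed by $I$ and is an absolutely irreducible $\CK\otimes_Z\ol U$-module. Then for $z\in I$, with a lift $\tilde z\in U$, the operator $\theta_z=h^{-1}\tilde z$ acts on $\ol M_\eta$. We denote by $\wh M$ the $h$-adic completion of $M$, and by $\wh M_\eta$ its microlocalization at $\eta$ (see \ref{ss:micro}).

\begin{theorem}\label{thm:1}
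Let $L$ be Lagrangian, and let $M$, $N$ be isospectral lattices of multiplicity one along $L$.
\begin{itemize}
\item[(i)] There are an isomorphism $v:\ol M_\eta\to\ol N_\eta$ and a unique rational $1$-form $\omega$ on $L$ such that
\[
\theta_z\circ v-v\circ\theta_z=\omega(\partial_z)\,v\qquad(z\in I).
\]
The class $\chi(M,N)$ of $\omega$ in $\Omega_{\CK/k}/d\log\CK^\times$ does not depend on $v$, and it has finite order.
\item[(ii)] We have $\wh M_\eta\cong\wh N_\eta$ if and only if $\chi(M,N)=0$.
\end{itemize}
\end{theorem}

The class $\chi(M,N)$ depends only on $M/h^2M$ and $N/h^2N$. Thus the theorem recovers all higher orders in $h$ from the other roots of unity. If $M_{\zeta\zeta_p}\cong N_{\zeta\zeta_p}$ for almost all $p$, the multiplicity one hypothesis is needed for only one of the two lattices (Proposition \ref{prop:one}).

\subsection{}
For the global statements, assume that $L$ is a normal Lagrangian and that $L\setminus L^\circ$ has codimension at least two. We say that $M$ \emph{quantizes} $L$ if it has multiplicity one along $L$, and $\ol M$ is killed by $I$ and reflexive over $\CO(L)$. In \ref{ss:tame} we define \emph{tameness} with respect to a fixed filtration of $U$. It asks that the Euler field on the asymptotic cone of $L$ be proportional to the symbol of some $\partial_z$.

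\begin{theorem}\label{thm:2}
Let $M$, $N$ be isospectral lattices which quantize $L$.
\begin{itemize}
\item[(i)] The monodromy of $\omega$ is a character of $\pi_1(L^\circ(\BC))$ of finite order. It is trivial if and only if $\chi(M,N)=0$.
\item[(ii)] We have $\wh M\cong\wh N$ if and only if $\chi(M,N)=0$.
\item[(iii)] If $M$ and $N$ are tame, then $M_\BF\cong N_\BF$ if and only if $\chi(M,N)=0$.
\end{itemize}
\end{theorem}

\begin{corollary}\label{cor:3}
Let $M$ be a tame lattice quantizing $L$, and let $N$ run over such lattices isospectral with $M$. Then $N_\BF\mapsto\chi(M,N)$ embeds the set of isomorphism classes of the $N_\BF$ into the group of characters of $H_1(L^\circ(\BC),\BZ)$ of finite order. If this homology group is zero, then $N_\BF\cong M_\BF$.
\end{corollary}

For $\mathfrak{sl}_2$ this applies to modules on curves of arbitrarily large genus, and a non-trivial character does occur. See \ref{ss:ex1}--\ref{ss:ex3}.

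\subsection{}
The proof uses the congruence of \cite{T1} backwards. Agreement at $\zeta\zeta_p$, in characteristic zero, forces the two modules to be generically isomorphic modulo $(p,h^{p-1})$. The obstructions to an isomorphism in characteristic zero are then $1$-forms on $L$, of the kind familiar from the theory of quantized line bundles \cite{BGKP}, \cite{KS}. They are logarithmic or exact modulo almost all primes, so the theorem of Chudnovsky, Andr\'e and Bost applies. That theorem also underlies the model case of Dodd's conjecture, where $L$ is the zero section.

\subsection{}
These results do not answer the opening question in general. We do not treat higher multiplicities, where the argument would need open statements of Grothendieck-Katz type. Tameness is a real hypothesis, which we verify only in the examples. We do not determine which characters occur, and we do not prove the original conjecture for $D$-modules.

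\subsection{}
``Almost all'' means all but finitely many. For a module $X$ on which $h$ acts we write $X_{(n)}=X/h^nX$, so that $X_{(1)}=\ol X$.

\section{Quantized enveloping algebras}
\subsection{}
Fix a lattice $\Gamma$ between the root lattice and the weight lattice. Let $U_\BF$ be generated by $K_\lambda$ $(\lambda\in\Gamma)$, $e_i$, $f_i$, with the relations of \cite[Section 2]{T1}. For a positive root $\beta$, let $E_\beta$, $F_\beta$ be Lusztig's root vectors multiplied by $q_\beta-q_\beta^{-1}$. The ordered monomials $\prod F_\beta^{a_\beta}\,K_\lambda\prod E_\beta^{b_\beta}$ form a basis of $U_\BF$, and $U$ is their $\BA$-span.

\subsection{}
We use the following facts from \cite{DK}, \cite{DKP}, \cite{DP}.
\begin{itemize}
\item[(U1)] $U$ is a subalgebra. It has a filtration whose graded ring is a twisted polynomial ring in the $E_\beta$, $F_\beta$ over the group algebra of $\Gamma$. The commutation relations involve finitely many coefficients. Hence for $R=\CO_k[1/N_0]$, with a suitable integer $N_0$, the $R[q^{\pm1}]$-span $U_R$ of the monomials is a noetherian subalgebra.
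\item[(U2)] At a root of unity of odd order $m\geqq1$, prime to $3$ in type $G_2$, the elements $E_\beta^m$, $F_\beta^m$, $K_\lambda^m$ are central. They generate the Frobenius center, over which the specialized algebra is finite.
\item[(U3)] The Frobenius center $Z$ of $\ol U$ is stable under the bracket $\{z,g\}=h^{-1}[\tilde z,\tilde g]\bmod h$, where $\tilde z,\tilde g\in U$ are lifts.
\end{itemize}
We write $Z_R\subset\ol U_R$ for the $R$-subalgebra generated by the $E_\beta^\ell$, $F_\beta^\ell$, $K_\lambda^\ell$.

\section{Lifting homomorphisms}
\subsection{}\label{ss:micro}
\begin{lemma}\label{lem:ore}
Let $h$ be a central element of a ring $\CU$, and let $S$ be a multiplicative set of central elements of $\ol\CU$. The inverse image of $S$ in $\CU_{(n)}$ is a left and right denominator set.
\end{lemma}
\begin{proof}
Let $s$ lie in this inverse image. Then $\ad(s)$ sends $h^j\CU_{(n)}$ into $h^{j+1}\CU_{(n)}$, so $\ad(s)^n=0$. Hence
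\[
s^nx=\sum_{j<n}\binom nj\ad(s)^j(x)\,s^{n-j}\qquad(x\in\CU_{(n)}).
\]
This shows that $s^nx\in\CU_{(n)}s$, and that $xs=0$ implies $s^nx=0$. The other side is symmetric.
\end{proof}

For $S=Z\setminus I$ we denote the localization of $X_{(n)}$ by $X_{(n),\eta}$, and set $\wh X_\eta=\varprojlim X_{(n),\eta}$. Localization is exact. So if $X$ has no $h$-torsion, we have exact sequences
\begin{equation}\label{eq:flat}
0\to X_{(n-j),\eta}\xrightarrow{\,h^j\,}X_{(n),\eta}\to X_{(j),\eta}\to0 .
\end{equation}

\subsection{}\label{ss:obs}
The constructions of this subsection will be used both over $k$ and over finite fields. Let $\CU$ be a noetherian algebra over $B[h]$, where $B$ is a perfect field, and let $Z\subset\ol\CU$ be a central subalgebra over which $\ol\CU$ is finite. We assume that $\CU$ has no $h$-torsion and that $Z$ is finitely generated. Let $M$, $N$ be finitely generated modules without $h$-torsion, of multiplicity one along $L$.

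Choose a presentation $M=\CU^a/\CU^bP$, where $P$ is a $b\times a$ matrix. A homomorphism from $M$ to a module $X$ is a column $v\in X^a$ with $Pv=0$. The map $P:\ol N_\eta^{\,a}\to\ol N_\eta^{\,b}$ is $\CK$-linear. Let $\CL$ be its kernel and $\CE$ its cokernel. Then $\CL=\Hom(\ol M_\eta,\ol N_\eta)$ has dimension at most one over $\CK$.

Let $v\in N_{(n),\eta}^{\,a}$ satisfy $Pv=0$. For a lift $\tilde v\in N_{(n+1),\eta}^{\,a}$ write $P\tilde v=h^nw$, and let
\[
o_n(v)\in\CE
\]
be the class of $w$. By \eqref{eq:flat} it is independent of the lift, and it vanishes exactly when $v$ lifts to a homomorphism modulo $h^{n+1}$. The map $o_n$ is additive, and
\begin{equation}\label{eq:top}
o_n(h^{n-1}v)=o_1(v)\qquad(v\in\CL).
\end{equation}

\begin{lemma}\label{lem:symbol}
For $v\in\CL$ there is a $\CK$-linear map $\sigma_v:\Omega_{\CK/B}\to\CE$ such that
\[
o_1(gv)=g\,o_1(v)+\sigma_v(dg),\qquad \sigma_{gv}=g\,\sigma_v\qquad(g\in\CK).
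\]
\end{lemma}
\begin{proof}
Lift $g\in Z_\eta$ to $\tilde g\in\CU_{(2),\eta}$, and write $[P,\tilde g]=hP_g$. Then $P\tilde g\tilde v=\tilde gP\tilde v+hP_gv$. So $o_1(gv)-g\,o_1(v)$ is the class of $P_gv$. This class is $\CK$-linear in $v$. Since $P_{gg'}=gP_{g'}+g'P_g$, it is a $B$-derivation in $g$. It depends only on the image of $g$ in $\CK$, because $gv$ and $g\,o_1(v)$ do.
\end{proof}

\subsection{}
Now let $\CU=U$. For $z\in I$ the operator $\theta_z=h^{-1}\tilde z$ is defined on $\wh M_\eta$ and $\wh N_\eta$, and it commutes with every homomorphism between them. Modulo $h$ it satisfies
\begin{equation}\label{eq:leib}
\theta_z(gy)=g\,\theta_z(y)+\partial_z(g)\,y .
\end{equation}
For $v\in\CL$ set $\nabla_zv=\theta_z\circ v-v\circ\theta_z$.

\begin{lemma}\label{lem:inj}
For $z\in I$ there is a $\CK$-linear map $\iota_z:\CE\to\ol N_\eta^{\,a}$ such that
\[
\iota_z(o_1(v))=\nabla_zv,\qquad\iota_z(\sigma_v(\omega))=\omega(\partial_z)\,v .
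\]
In particular, $\sigma_v$ is injective if $L$ is Lagrangian and $v\neq0$.
\end{lemma}
\begin{proof}
The element $\tilde z$ maps the generators of $M_{(2),\eta}$ into $hM_{(2),\eta}$. Hence $\tilde z\cdot1_a=QP+h\Theta$ for some matrices $Q$, $\Theta$ over $U_{(2),\eta}$, and $\Theta$ describes the action of $\theta_z$ on the generators. As $z$ kills $\ol N_\eta$, the matrix $Q$ induces a map $\iota_z$ on $\CE$. Applying the identity to a lift of $v$ gives the first formula. The second follows from the first, Lemma \ref{lem:symbol} and \eqref{eq:leib}.
\end{proof}

\section{Reduction modulo primes}
\subsection{}\label{ss:model}
Let $L$, $M$, $N$ be as in Theorem \ref{thm:1}. Let $M_R$, $N_R$ be the $U_R$-submodules generated by finite generating sets of $M$, $N$. We may enlarge $N_0$ at will. We assume that it is divisible by $6\ell$ and by the primes which ramify in $k$. The modules $\ol M_R$, $\ol N_R$ are finite over the noetherian ring $Z_R$, so we may also assume that they have no $R$-torsion.

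Set $I_R=I\cap Z_R$. Choose $s\in Z_R\setminus I_R$ such that:
\begin{itemize}
\item $C=(Z_R/I_R)[1/s]$ is smooth over $R$, with geometrically integral fibers;
\item $\ol M_R[1/s]$ and $\ol N_R[1/s]$ are killed by $I_R$ and free over $C$;
\item $\ol U_R[1/s]$ maps onto the ring of $C$-linear endomorphisms of each of them.
\end{itemize}
Let $\Gp$ be a maximal ideal of $R$, with residue field $\kappa$ of characteristic $p$. A superscript $\kappa$ will denote reduction modulo $\Gp$. We write $\CK^\kappa$ for the fraction field of $C\otimes_R\kappa$, and $\eta$ again for the corresponding point of $\Spec Z^\kappa$.

\begin{lemma}\label{lem:tf}
If $f\in R_\Gp[q]$ and $f(\zeta)=p$, then $M_{R_\Gp}/fM_{R_\Gp}$ has no $h$-torsion. The same holds for $N$.
\end{lemma}
\begin{proof}
If $hm=fm'$, then $p$ kills the class of $m'$ modulo $h$. So $m'=hm''$ for some $m''$, and $m=fm''$.
\end{proof}

Taking $f=p$, we see that $U^\kappa$, $M^\kappa$, $N^\kappa$ satisfy the assumptions of \ref{ss:obs}.

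\subsection{}
\begin{proposition}\label{prop:modp}
For almost all $\Gp$ there is an isomorphism
\[
M^\kappa_{(p-1),\eta}\cong N^\kappa_{(p-1),\eta}.
\]
\end{proposition}
\begin{proof}
Set $\xi=\zeta\zeta_p$, and let $\Phi_p$ be the cyclotomic polynomial. Since $p$ is unramified in $k$, the polynomial $\Phi_p(q/\zeta)$ is Eisenstein in $h$ over $R_\Gp$. So
\[
\Lambda=R_\Gp[q]/(\Phi_p(q/\zeta))
\]
is a discrete valuation ring with uniformizer $h$ and fraction field $k(\xi)$, and $\Lambda/p\Lambda=\kappa[h]/(h^{p-1})$.

Let $Z'\subset U_\Lambda$ be the $\Lambda$-subalgebra generated by the $E_\beta^{\ell p}$, $F_\beta^{\ell p}$, $K_\lambda^{\ell p}$. By (U2) it is central, and $U_\Lambda$ is finite over it. Its image in $\ol U^\kappa$ is the ring of $p$-th powers of $Z^\kappa$. Localize $U_\Lambda$, $M_\Lambda$, $N_\Lambda$ at the prime of $Z'$ lying under $\eta$, and call the results $U'$, $M'$, $N'$. Modulo $h^n$, for $n\leqq p-1$, this agrees with the localization of \ref{ss:micro}. Indeed, the $p$-th power of an element inverted there is congruent modulo $h$ to one inverted here. So it suffices to prove $M'\cong N'$.

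The module $M'$ is finite over a noetherian local ring whose maximal ideal contains $h$. It has no $h$-torsion by Lemma \ref{lem:tf}, and $M'/hM'$ is irreducible. For a non-zero submodule $X$, let $j$ be maximal with $X\subset h^jM'$. Then $X+h^{j+1}M'=h^jM'$, and Nakayama's lemma gives
\begin{equation}\label{eq:sub}
X=h^jM'.
\end{equation}
Hence $M'[1/h]$ is an irreducible $U'[1/h]$-module. So is $N'[1/h]$.

Let $J$ be the annihilator of $M_{k(\xi)}$ in $U_{k(\xi)}$. The quotient of $U_\xi$ by the annihilator of $N_\xi$ embeds in a finite direct sum of copies of $N_\xi$. So its irreducible modules are subquotients of $N_\xi$, and by isospectrality they are killed by $J$. This quotient is finite over a finitely generated commutative $\BC$-algebra, so its Jacobson radical is nilpotent. Thus a power of $J$ kills $N_\xi$, and $J$ kills the irreducible module $N'[1/h]$.

Likewise $U_{k(\xi)}/J$ embeds in a finite direct sum of copies of $M_{k(\xi)}$. Therefore $U'[1/h]/JU'[1/h]$ is a direct sum of copies of $M'[1/h]$. It follows that $N'[1/h]\cong M'[1/h]$. After multiplication by a power of $h$, this isomorphism embeds $N'$ in $M'$. Now \eqref{eq:sub} gives $N'\cong M'$.
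\end{proof}

\subsection{}
\begin{proposition}\label{prop:one}
Let $M$ have multiplicity one along $L$. Let $N$ be any lattice with $N_{\zeta\zeta_p}\cong M_{\zeta\zeta_p}$ for almost all $p$. Then $N$ has multiplicity one along $L$.
\end{proposition}
\begin{proof}
The module $N'$ is defined as above, and has no $h$-torsion. As $J$ kills it, $N'[1/h]$ is a direct sum of $t$ copies of $M'[1/h]$. After tensoring with $\BC$ over $k(\xi)$, it becomes isomorphic to the non-zero noetherian module $M'[1/h]\otimes\BC$. Hence $t=1$, and $N'\cong M'$ by \eqref{eq:sub}. So $\ol N^\kappa_\eta\cong\ol M^\kappa_\eta$ for almost all $\Gp$.

Set $X=\ol N_R[1/s]$, with $s$ chosen so that $X/I_RX$ and $I_RX/I_R^2X$ are free over $C$. Then $(I_RX)\otimes\kappa=I_R(X\otimes\kappa)$, which vanishes at $\eta$. Hence $I_RX=I_R^2X$, and $I$ kills $\ol N_\eta$ by Nakayama's lemma. Finally, $\ol U_R\otimes_{Z_R}C\to\End_C(X/I_RX)$ is surjective over $\CK^\kappa$, hence over $\CK$.
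\end{proof}

\section{Main result}
\subsection{}
We need the following theorem.

\begin{theorem}[\cite{CC}, \cite{An}, \cite{Bo}]\label{thm:CAB}
Let $\omega$ be a rational $1$-form on a geometrically irreducible variety over a number field, with function field $\CK$.
\begin{itemize}
\item[(i)] If the reduction of $\omega$ has the form $dg_\Gp/g_\Gp$ for almost all $\Gp$, then $m\omega=du/u$ for some $m\geqq1$ and $u\in\CK^\times$.
\item[(ii)] If the reduction of $\omega$ has the form $dg_\Gp$ for almost all $\Gp$, then $\omega=dg$ for some $g\in\CK$.
\end{itemize}
\end{theorem}

This is Grothendieck's $p$-curvature conjecture for the groups $\mathbb G_m$ and $\mathbb G_a$. It is contained in the solvable case \cite[Theorem 2.9]{Bo}. In both cases $\omega$ is closed, the cited theorem gives an algebraic solution, and one takes its norm or trace.

\subsection{}
We keep the notation of \ref{ss:model}, and take $P$ from a presentation of $M_R$. Replacing $s$ by a multiple, we may assume that
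\[
P:\ol N_R[1/s]^a\to\ol N_R[1/s]^b
\]
has free kernel $\CL_C$ and free cokernel $\CE_C$. Their formation then commutes with base change. By Proposition \ref{prop:modp} the rank of $\CL_C$ is one. Let $v$ be a generator.

By Lemma \ref{lem:ore} the definitions of $o_n$ and $\sigma_v$ make sense over $C$. They commute with passage to $\CK$ and to $\CK^\kappa$. By Lemma \ref{lem:inj} we may further assume that $\sigma_v:\Omega_{C/R}\to\CE_C$ is injective with free cokernel. In particular $\sigma_v$ remains injective over $\CK^\kappa$.

Any finite set of elements and equations over $\CK$, or in $N_{(n),\eta}$, is defined after one more localization of this kind. It can therefore be reduced modulo almost all $\Gp$.

\begin{lemma}\label{lem:lift}
Let $e\in\CE$. Assume that for almost all $\Gp$ the reduction of $e$ has the form $\sigma_v(\omega_\Gp)$. Then $e=\sigma_v(\omega)$ for a form $\omega$ which reduces to $\omega_\Gp$ for almost all $\Gp$.
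\end{lemma}
\begin{proof}
The coordinates of $e$ in the free cokernel of $\sigma_v$ vanish modulo almost all $\Gp$, so they are zero. The last assertion follows from the injectivity of $\sigma_v$ over $\CK^\kappa$.
\end{proof}

\subsection{}
We prove Theorem \ref{thm:1} (i). By Proposition \ref{prop:modp}, for almost all $\Gp$ there is $g_\Gp\in(\CK^\kappa)^\times$ with $o_1(g_\Gp v)=0$. By Lemma \ref{lem:symbol} the reduction of $o_1(v)$ is $\sigma_v(-dg_\Gp/g_\Gp)$. Lemma \ref{lem:lift} and Theorem \ref{thm:CAB} (i) now give
\[
o_1(v)=\sigma_v(\omega),\qquad m\omega=du/u .
\]
By Lemma \ref{lem:inj} we have $\nabla_zv=\omega(\partial_z)v$, and this determines $\omega$. Replacing $v$ by $gv$ replaces $\omega$ by $\omega+dg/g$. This proves (i).

It also shows that $\chi(M,N)=0$ if and only if some non-zero element of $\CL$ lifts modulo $h^2$. This gives the ``only if'' part of (ii). Since $\nabla_z$ obeys the Leibniz rule for composition, we also have
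\begin{equation}\label{eq:add}
\chi(M,N_2)=\chi(M,N_1)+\chi(N_1,N_2).
\end{equation}

\subsection{}
Assume now $\chi(M,N)=0$. We choose $v\neq0$ with $o_1(v)=0$.

\begin{lemma}\label{lem:step}
Let $n\geqq2$, and let $v_n:M_{(n),\eta}\to N_{(n),\eta}$ be a homomorphism lifting $v$. Then $o_n(v_n)=\sigma_v(dg)$ for some $g\in\CK$.
\end{lemma}
\begin{proof}
By Lemma \ref{lem:lift} and Theorem \ref{thm:CAB} (ii), it suffices to prove the same assertion modulo almost all $\Gp$. So we work over $\kappa$, with $p>n+1$. By Proposition \ref{prop:modp} there is an isomorphism $w$ modulo $h^{n+1}$. Let $\bar w$ be its reduction modulo $h$.

We claim that for $0\leqq j\leqq n-1$ there is a central element $c$ of $U^\kappa_{(n+1),\eta}$ with
\[
v_n\equiv cw\pmod{h^j}.
\]
This is trivial for $j=0$. Assume it for some $j\leqq n-2$, and write $v_n-cw=h^jy$ modulo $h^n$. By \eqref{eq:flat}, $y$ is a homomorphism modulo $h^{n-j}$, and $n-j\geqq2$. Its reduction is $g\bar w$ for some $g\in\CK^\kappa$. Both $g\bar w$ and $\bar w$ lift modulo $h^2$, so $\sigma_{\bar w}(dg)=0$. Hence $dg=0$, and $g=g_1^p$ for some $g_1\in\CK^\kappa$.

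Lift $g_1$ to $Z^\kappa_\eta$, and then to $\tilde g_1\in U^\kappa_{(n+1),\eta}$. The operator $\ad(\tilde g_1^{\,p})=\ad(\tilde g_1)^p$ has its image in the ideal generated by $h^p$, which is zero. Thus $\tilde g_1^{\,p}$ is central. Replacing $c$ by $c+h^j\tilde g_1^{\,p}$ proves the claim for $j+1$.

For $j=n-1$ we obtain $v_n=cw+h^{n-1}gv$ modulo $h^n$, for some $g\in\CK^\kappa$. As $c$ is central, $cw$ is a homomorphism modulo $h^{n+1}$. By \eqref{eq:top} and Lemma \ref{lem:symbol} we get $o_n(v_n)=o_1(gv)=\sigma_v(dg)$.
\end{proof}

Since $o_1(v)=0$, the map $v$ has a lift $v_2$. Given $v_n$, take $g$ as in Lemma \ref{lem:step}. Then $o_n(v_n-h^{n-1}gv)=0$, so $v_n-h^{n-1}gv$ lifts to a homomorphism $v_{n+1}$. We have $v_{n+1}\equiv v_n$ modulo $h^{n-1}$. Hence the $v_n$ converge to a homomorphism $\wh M_\eta\to\wh N_\eta$. It is an isomorphism modulo $h$, and therefore an isomorphism. This proves Theorem \ref{thm:1}.

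\section{Application to the representation theory}
\subsection{}
Let $M$, $N$ be as in Theorem \ref{thm:2}. Since $I$ kills $\ol M$ and $\ol N$, the operators $\theta_z$ act on $M$ and $N$ themselves.

We prove (i). The $\CO(L)$-module $\Hom_{\ol U}(\ol M,\ol N)$ is torsion-free of rank one, and it is stable under the $\nabla_z$. Let $D$ be a prime divisor of $L^\circ$, and let $\omega_D$ be the form attached to a local generator of this module at $D$. All $\omega_D(\partial_z)$ are regular at $D$, so $\omega_D$ is regular at $D$. Now $\omega=du/(mu)$ differs from $\omega_D$ by a logarithmic derivative. Hence $m$ divides the order of $u$ along $D$.

It follows that the monodromy of $u^{1/m}$ is a character of $\pi_1(L^\circ(\BC))$. It is trivial if and only if $dg=g\omega$ has a non-zero rational solution over $\BC$. This equation is linear and defined over $k$, so the condition is equivalent to $\chi(M,N)=0$.

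\subsection{}
We prove (ii). The ``only if'' part is clear. Assume $\chi(M,N)=0$, and let $\phi:\wh M_\eta\to\wh N_\eta$ be an isomorphism. As $\ol N$ is torsion-free, $N_{(n)}$ embeds in $N_{(n),\eta}$. We show by induction on $n\geqq0$ that $\phi$ maps $M$ into $N_{(n)}$.

Assume this for $n$. The induced map $M\to N_{(n+1),\eta}/N_{(n+1)}$ takes values in the submodule $h^n(\ol N_\eta/\ol N)$. So it defines a $\ol U$-linear map
\[
\ol M\to\ol N_\eta/\ol N
\]
which commutes with the $\theta_z$. Its image $Y$ is a finitely generated torsion $\CO(L)$-module. By \eqref{eq:leib} the annihilator of $Y$ is a non-zero ideal stable under all $\partial_z$. In characteristic zero such an ideal is the unit ideal on $L^\circ$. Thus $Y$ is supported in codimension at least two. Since $\ol N$ is reflexive, $Y=0$.

Hence $\phi$ maps $\wh M$ into $\wh N$. The same argument applies to $\phi^{-1}$, which proves (ii).

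\subsection{}\label{ss:tame}
Fix an exhaustive algebra filtration $(U^{\leqq i})_{i\geqq0}$ of $U$ by $\BA$-submodules. We assume that $\gr U$ has no $h$-torsion, that $\gr Z$ is a finitely generated $k$-algebra, and that $\gr\ol U$ is finite over $\gr Z$. For $z\in Z^{\leqq i}$ we choose $\tilde z\in U^{\leqq i}$. Then $\{z,\cdot\}$ induces a derivation of $\gr Z$ of degree $i$.

A lattice $M$ quantizing $L$ is \emph{tame} if it has a compatible exhaustive filtration $(M^{\leqq i})_{i\geqq0}$, by finitely generated $\BA$-modules, with the following properties:
\begin{itemize}
\item[(t1)] $\gr M$ is finitely generated over $\gr U$ and has no $h$-torsion;
\item[(t2)] for each associated prime $\Gc$ of the $\gr Z$-module $\gr\ol M$ there are $i\geqq0$, $z\in I\cap Z^{\leqq i}$ and $c\in\gr^iZ\setminus\Gc$ such that
\[
\{z,g\}\equiv j\,c\,g\pmod\Gc\qquad(j\geqq0,\ g\in\gr^jZ).
\]
\end{itemize}

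Let $M$, $N$ be tame. By (t1), for $z\in I\cap Z^{\leqq i}$ the operator $\theta_z$ raises the filtrations by at most $i$. So $\nabla_z$ acts, with degree $i$, on the finitely generated graded $\gr Z$-module
\[
\CH=\Hom_{\gr\ol U}(\gr\ol M,\gr\ol N).
\]
The next lemma is a form of the classical argument with the indicial equation.

\begin{lemma}\label{lem:ind}
The non-zero homogeneous elements of $\CH$ killed by all $\nabla_z$ lie in finitely many degrees.
\end{lemma}
\begin{proof}
Let $y$ be such an element, of degree $j$. Let $\Gc$ be a minimal prime over its annihilator. Then $\Gc$ is one of the finitely many associated primes of $\gr\ol N$. The element $y$ is non-zero in the largest submodule $T$ of finite length of $\CH_\Gc$.

Take $z$, $c$ as in (t2), and let $e$ denote multiplication by the degree. The operator $D=e-c^{-1}\nabla_z$ on $\CH_\Gc$ obeys the Leibniz rule for a derivation which maps $(\gr Z)_\Gc$ into its maximal ideal. Hence $D$ preserves each $\Gc^tT$. It acts linearly over the residue field on the finite-dimensional spaces $\Gc^tT/\Gc^{t+1}T$. Since $Dy=jy$, the integer $j$ is an eigenvalue of one of these finitely many linear maps.
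\end{proof}

\subsection{}
We prove Theorem \ref{thm:2} (iii). By (t1), $N^{\leqq i}\otimes_\BA k[[h]]$ embeds in $\wh N$, and similarly for $M$. In particular $M$ and $N$ are $h$-adically separated. If $M_\BF\cong N_\BF$, there is therefore a homomorphism $M\to N$ which is non-zero modulo $h$. So $\chi(M,N)=0$.

Conversely, assume $\chi(M,N)=0$, and let $\phi:\wh M\to\wh N$ be an isomorphism. Let $d_n$ be the least integer such that
\[
\phi(M^{\leqq i})\subset N^{\leqq i+d_n}+h^n\wh N\qquad\text{for all }i.
\]
It exists by (t1), and $d_1\leqq d_2\leqq\cdots$. Suppose $d_{n+1}>d_n$. Then $\phi$ induces a non-zero map $\gr M\to\gr N/h^{n+1}\gr N$ of degree $d_{n+1}$ which vanishes modulo $h^n$. This map is $h^ny$ for a non-zero $y\in\CH$. As $\phi$ commutes with $\theta_z$, we have $\nabla_zy=0$ for all $z$. By Lemma \ref{lem:ind} the sequence $(d_n)$ is bounded.

Hence $\phi$ is a solution of $Pv=0$ in $(N^{\leqq i})^a\otimes_\BA k[[h]]$ for some $i$. This is a finite linear system over $\BA$. By flatness it has a solution over $\BA$ which is non-zero modulo $h$. We obtain $f:M\to N$ with $\bar f\neq0$, and symmetrically $f':N\to M$ with $\bar f'\neq0$.

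An endomorphism of $\wh M_\eta$ reduces modulo $h$ to some $g\in\CK$ with $\partial_zg=0$ for all $z$, that is, to an element of $k$. Subtracting it and dividing by $h$ repeatedly, we get $\End(\wh M_\eta)=k[[h]]$. So $f'f$ is a non-zero scalar in $k[[h]]$. This scalar lies in $\BF$, because $f'f$ preserves $M$. The same applies to $ff'$. Thus $M_\BF\cong N_\BF$, and Theorem \ref{thm:2} is proved.

Corollary \ref{cor:3} follows from Theorem \ref{thm:2} and \eqref{eq:add}.

\subsection{}\label{ss:ex1}
In the examples we take $\zeta=1$, so that $Z=\ol U$.

Let $t:\Gamma\to k^\times$ be a homomorphism with $t(\beta)^2\neq1$ for all roots $\beta$. Let $M$ be the Verma module on whose generator $K_\lambda$ acts by $t(\lambda)$. Then $\ol M=\CO(L)$, where $L$ is the affine space with coordinates $F_\gamma$. For reasons of weight, $\{E_\beta,F_\gamma\}$ vanishes on $L$ unless $\gamma-\beta$ is a sum of simple roots or zero. For $\gamma=\beta$ it is a non-zero multiple of $t(\beta)-t(\beta)^{-1}$. Hence $L^\circ=L$.

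Give $E_\beta$ and $F_\beta$ the degree equal to the height of $\beta$, and give $K_\lambda$ degree zero. Choose $\lambda\neq0$ with $(\lambda,\alpha_i)$ independent of $i$. Then $z=K_\lambda-t(\lambda)$ satisfies (t2), so $M$ is tame. By Corollary \ref{cor:3}, $M_\BF$ is determined by its spectra among the tame lattices quantizing $L$.

\subsection{}\label{ss:ex2}
Let $\Gg=\mathfrak{sl}_2$, with $\Gamma$ the root lattice. Then $U$ is generated by $E$, $F$, $K^{\pm1}$, with
\[
KE=q^2EK,\qquad KF=q^{-2}FK,\qquad[E,F]=(q-q^{-1})(K-K^{-1}).
\]
For $c\in k\setminus\{\pm2\}$ let $\CA$ be the quotient by the central element $FE+qK+q^{-1}K^{-1}-c$. Then $\Spec\ol\CA$ is a smooth symplectic surface. Give the four generators degree one. Writing $K'$ for the symbol of $K^{-1}$, we have
\[
\gr\ol\CA=k[E,F,K,K']/(EF,KK').
\]
This is the coordinate ring of four planes. On each of them the coordinates $x$, $y$ satisfy $\{x,y\}=\pm2xy$.

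Let $u\in\CA$ have degree $d\geqq1$. Assume that $\bar u=0$ defines a smooth geometrically irreducible curve $L$. Assume also that on each plane the degree $d$ symbol $w$ of $\bar u$ has $d$ distinct linear factors over $\BC$, different from $x$ and $y$. A general $u$ has these properties by Bertini's theorem. The closure of $L$ is then a complete intersection of type $(2,2,d)$ in $\mathbb P^4$, of genus $2d^2-2d+1$.

Let $M_u$ be $\CA/\CA u$ modulo its $\BA$-torsion. Since $w$ is not a zero divisor in $\gr\ol\CA$, condition (t1) holds, $\ol M_u=\CO(L)$, and $\gr\ol M_u=\gr\ol\CA/(w)$. The last ring is Cohen-Macaulay, so its associated primes are given by the $4d$ lines $w=0$. On these lines Euler's identity gives
\[
\{w,x\}=\pm2x\,\frac{\partial w}{\partial x}\cdot x,\qquad
\{w,y\}=\pm2x\,\frac{\partial w}{\partial x}\cdot y,
\]
and the common factor is non-zero. So $M_u$ is tame, and $L^\circ=L$.

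Thus Corollary \ref{cor:3} applies to these modules. For instance, let $u'\equiv u$ modulo $h^2$ have the same degree. If $M_u$ and $M_{u'}$ are isospectral, then they are isomorphic over $\BF$.

\subsection{}\label{ss:ex3}
Finally we show that the character cannot be omitted. Take $c=3$, and set
\[
M=\CA/\CA(K-1),\qquad N=\CA/\CA(K-q).
\]
Both quantize the curve $L=\{K=1,\ EF=1\}$. They are tame for the filtration of \ref{ss:ex1}, with $z=K-1$.

Let $\xi$ be a root of unity of odd order $m$. The operators $E$ and $F$ are invertible on $M_\xi$, because $3\neq\xi^j+\xi^{-j}$ for all $j$. Applying $E^{(m+1)/2}$ to the generator of $M_\xi$ gives a generator of weight $\xi$. Hence $M_\xi\cong N_\xi$.

On the other hand, the weights of $M_\BF$ are the even powers of $q$, and those of $N_\BF$ are the odd powers. So $M_\BF\not\cong N_\BF$. Here $\partial_z=2E\,\partial/\partial E$ and $\nabla_zv=v$. Thus $\omega=dE/(2E)$, and $\chi(M,N)$ has order two.

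\end{document}
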